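\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
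\DeclareMathOperator{\lcm}{lcm}

\title{The constant of the support problem\\ for arbitrary endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $P$ and $Q$ are rational points on an abelian variety $A$ over a number field $K$,
and that modulo almost every prime the order of $Q$ divides that of $P$.
The constant of the support problem is the least $c>0$ such that $cQ$ is always
the image of $P$ under an endomorphism.
Demeyer and Perucca showed that $c$ divides the exponent $e$ of $A(K)_\tor$
under a maximality hypothesis on $R=\End_K(A)$.
We prove, with no hypothesis, that $c$ divides $\gamma(R)\,e$ for an explicit invariant $\gamma(R)$,
and that equality occurs for every $R$ and every $e$.
It follows that $c$ divides $e$ for all powers of all abelian varieties with endomorphism ring $R$
exactly when $R$ is Gorenstein.
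We also give a closed formula for the constant of the large powers of any $A$
which has enough independent points.
\end{abstract}

\section{Introduction}

Consider a non-zero abelian variety $A$ over a number field $K$, and put $R=\End_K(A)$.
Two points $P,Q\in A(K)$ satisfy \emph{Condition (SP)} if
$\ord(Q\bmod\frakp)$ divides $\ord(P\bmod\frakp)$ for almost every prime $\frakp$ of $K$.
This happens whenever $Q\in RP$, and the support problem is to decide how far the converse is true.
There is a version for an $R$-submodule $\calM\subseteq A(K)$:
the pair $Q$, $\calM$ satisfies \emph{Condition (SPM)} if
$\ord(Q\bmod\frakp)$ divides the exponent of $(\calM\bmod\frakp)$ for almost every $\frakp$.

The converse holds for points of infinite order on a simple abelian variety,
by Khare and Prasad \cite[Theorem 1]{KP}.
Larsen \cite{Larsen} showed that it fails in general,
but that (SP) forces a non-zero multiple of $Q$ to lie in $RP$.
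A single multiplier works for all pairs (\cite[Proposition 10]{Perucca2}, \cite{LarsenW}).
The least positive one is the \emph{constant of the support problem}, which we denote by $c(A)$.
Write $e(A)$ for the exponent of $A(K)_\tor$.
Demeyer and Perucca \cite{DP} studied the following question.

\begin{question}\label{question}
Is $c(A)$ a divisor of $e(A)$?
\end{question}

Their main theorem \cite[Theorem 5.1]{DP} concerns products of pairwise non-isogenous simple abelian varieties
whose endomorphism rings are maximal orders.
It says that (SPM) then implies $Q\in\calM$ if $\calM$ is torsion-free.
They deduce a positive answer to Question~\ref{question} for products of powers of such simple varieties,
and they give counterexamples in dimensions $12$ and $3$.
Larsen \cite{LarsenW} had obtained a positive answer when all Tate modules are integrally semi-simple.
To our knowledge these are the best results available.

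In this paper we treat all abelian varieties.
Let $\gamma(R)$ be the least positive integer which kills $\Ext^1_R(R/J,R)$
for every right ideal $J$ such that $R/J$ is torsion-free.

\begin{theorem}\label{thm-ring}
Let $A$ be an abelian variety over a number field $K$, and let $R=\End_K(A)$.
\begin{enumerate}
\item If $P$ and $Q$ satisfy (SP), then $\gamma(R)\,Q\in RP+A(K)_\tor$.
In particular $c(A)$ divides $\gamma(R)\,e(A)$.
\item For every $m\geq1$ there is an abelian variety $A'$ over a number field $K'$ such that
$$\End_{K'}(A')\simeq R,\qquad e(A')=m,\qquad c(A')=\gamma(R)\,m.$$
\end{enumerate}
\end{theorem}

Thus Question~\ref{question} has a positive answer for all abelian varieties with endomorphism ring $R$
if and only if $\gamma(R)=1$. When powers are allowed, this becomes a classical property of orders.

\begin{cor}\label{cor-gorenstein}
Let $R$ be the endomorphism ring of an abelian variety over a number field.
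The following conditions are equivalent:
\begin{enumerate}
\item $R$ is a Gorenstein order;
\item $c(A^r)$ divides $e(A)$ for all $r$ and all $A/K$ with $\End_K(A)\simeq R$;
\item $c(A^2)$ divides $e(A)$ for all $A/K$ with $\End_K(A)\simeq R$.
\end{enumerate}
\end{cor}

Next we compute the constant for a given variety. Embed $\bar K$ in $\C$ and let $H$ be the kernel of
$\exp:\Lie(A_\C)\to A(\C)$. We have two right $R$-modules
$$X=\Hom(H,\Z)=H^1(A(\C),\Z),\qquad Y=\Hom(\exp^{-1}A(K),\Z).$$
The cokernel of the restriction map $\pi:Y\to X$ is the character group of $A(K)_\tor$.
For $x\in X$, consider the triples $(\mu,\nu,k)$ in $\Hom_R(X,R)\times\Hom_R(X,Y)\times\Z$ such that
\begin{equation}\label{eq-main}
x\,\mu(\xi)+\pi\nu(\xi)=k\xi\qquad\text{for all }\xi\in X.
\end{equation}
The images of the maps $\mu$ which occur generate a right ideal $\fraka_x$ of $R$.
Let $d_x$ be the least positive integer in $\fraka_x$. It depends only on the class of $x$ in $X/\pi(Y)$.
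Notice that $\fraka_0$ is the trace ideal of $X$, so that $d_0=1$ exactly when $X$ is a generator.

\begin{theorem}\label{thm-formula}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$.
\begin{enumerate}
\item For every $r$, the constant $c(A^r)$ divides $\lcm_x d_x$.
If $A(K)$ contains $8g^3+1$ independent points, then for all large $r$ we have
$$c(A^r)=\lcm\,\{d_x\mid x\in X/\pi(Y)\}.$$
\item Condition (SPM) implies $d_0Q\in\calM+A(K)_\tor$.
If $A(K)$ contains an independent point, then $d_0$ is the least positive integer with this property.
\end{enumerate}
\end{theorem}

Larsen and Schoof \cite{LS} found the first example in which $Q\notin RP+A(K)_\tor$ although (SP) holds.
The second assertion measures this defect exactly, for modules.

Our third result is the optimal form of \cite[Theorem 5.1]{DP}.
It involves an integer $\kappa$ which depends only on the $R$-module $X$, see Definition~\ref{def-kappa}.
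Let $t(A)$ be the least positive integer $t$ such that $tT_1\in RT_2$
for all $T_1,T_2\in A(K)_\tor$ with $\ord(T_1)\mid\ord(T_2)$.

\begin{theorem}\label{thm-kappa}
Let $A$ be an abelian variety over a number field $K$.
\begin{enumerate}
\item If $\calM$ is torsion-free, then (SPM) implies $\kappa Q\in\calM$.
If $\End_K(A)=\End_{\bar K}(A)$, then $\kappa$ is the least positive integer
for which this holds over all finite extensions of $K$.
\item For every $r$ we have $t(A)\mid c(A^r)\mid\kappa\,t(A)$.
\item We have $\kappa=1$ if and only if $X$ is a projective generator.
This is so if $R$ is hereditary, and also if $A$ is a product of powers of pairwise non-isogenous elliptic curves.
\end{enumerate}
\end{theorem}

In particular the constant is exactly $t(A)$ for all the varieties covered by \cite[Section 5]{DP}.
In section~\ref{sec-surfaces} we show that Question~\ref{question} already has a negative answer for surfaces,
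and that no bound for $c(A)$ can depend only on $\dim A$ and $e(A)$.
One point is left open. If $\kappa\neq1$ and either $r$ or the rank is small, we obtain bounds
and the finite description of Corollary~\ref{cor-coker}, but no closed formula.

Our only input on reductions of points is a theorem of Perucca, recalled as Theorem~\ref{thm-perucca}.
The idea of studying the constant through the theory of orders comes from \cite{DP},
as do Condition (SPM) and the passage from torsion-free modules to general ones.
The points in Proposition~\ref{prop-lower} are modelled on \cite[Section 6.1]{DP}.
The lattices $\exp^{-1}\calM$ are the homology lattices of $1$-motives, whose $\ell$-adic versions
were applied to a related local-global problem by Jossen \cite{Jossen}.
For powers of an elliptic curve, the geometric facts behind the equality $\kappa=1$
can be found in \cite[Section 4]{JKPRST}.

\section{Results on orders}

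In this section $R$ is an order in a finite-dimensional semisimple $\Q$-algebra $D$.
The word \emph{torsion-free} always refers to the underlying abelian group.
A \emph{lattice} is a finitely generated torsion-free $R$-module,
and a submodule is \emph{saturated} if the quotient is torsion-free.
The dual $N^*=\Hom_\Z(N,\Z)$ of a left lattice is a right lattice and conversely, and this duality is exact.
If $N'\subseteq N$ has finite index, then $N'^*/N^*$ is the character group of $N/N'$.
A module is a \emph{generator} if $R$ is a quotient of one of its powers.

The order $R$ is \emph{hereditary} if all lattices are projective.
Maximal orders are hereditary \cite[(21.4), (21.5)]{Reiner}.
It is \emph{Gorenstein} if the left module $R^*$ is projective.
By duality, this means that $\Ext^1_R(N,R)=0$ for every right lattice $N$.
Hereditary orders and the orders $\Z[\alpha]$ are Gorenstein,
and so are products of Gorenstein orders and matrix rings over them.

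For a right ideal $J$, the group $\Ext^1_R(R/J,R)$ is the cokernel of the restriction map $R\to\Hom_R(J,R)$.
If $D$ is a division algebra, the only saturated right ideals are $0$ and $R$, so $\gamma(R)=1$.
In general we have the following bound.

\begin{lemma}
Let $\calO\supseteq R$ be a maximal order and let $d\geq1$ satisfy $d\calO\subseteq R$.
Then $\gamma(R)$ exists and divides $d$.
\end{lemma}

\begin{proof}
Let $J$ be a saturated right ideal and let $f\in\Hom_R(J,R)$.
Since $\calO$ is hereditary, we have $\Q J\cap\calO=\eps\calO$ for an idempotent $\eps$.
Then $d\eps\in R\cap\Q J=J$, and $df(a)=f(d\eps a)=f(d\eps)a$ for all $a\in J$. So $df$ extends to $R$.
\end{proof}

The next lemma is due to Ikeda \cite{Ikeda}. We include a short proof.

\begin{lemma}\label{lem-ikeda}
Let $S$ be a finite-dimensional $\F_\ell$-algebra in which every homomorphism from a simple right ideal to $S$
is a left multiplication. Then $S$ is injective as a right module.
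\end{lemma}

\begin{proof}
Choose orthogonal idempotents $\eps_1,\dots,\eps_s$ such that the $\eps_iS$ represent
the indecomposable projective right modules.
Let $U_i$ be the simple quotient of $\eps_iS$, and let $q_i=|\End(U_i)|$.
By hypothesis the left module $\Hom(U_i,S)$ is generated by any of its non-zero elements, so it is zero or simple.
Hence $\Hom(U_i,\eps_jS)=\eps_j\Hom(U_i,S)$ is non-zero for at most one index $j=\sigma(i)$,
and then it has $q_j$ elements.
Every $\eps_jS$ has a non-zero socle, so $\sigma$ is a permutation.
The socle of $\eps_{\sigma(i)}S$ is $U_i^{m_i}$, where $m_i\geq1$ and $q_i^{m_i}=q_{\sigma(i)}$.
Taking the product over $i$ gives $m_i=1$ for all $i$.

Put $\eps=\sum\eps_i$. We have shown that $\eps S$ has socle $\bigoplus U_i$.
So it embeds in the injective hull of $\bigoplus U_i$, which is $\Hom_{\F_\ell}(S\eps,\F_\ell)$.
After right multiplication by $\eps$, both modules have dimension $\dim\eps S\eps$.
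The cokernel is therefore killed by $\eps$, so it has no composition factor and is zero.
Thus every $\eps_iS$ is injective.
\end{proof}

\begin{prop}\label{prop-gorenstein}
If $R$ is Gorenstein, then $\gamma(\Mat_r(R))=1$ for all $r$.
Conversely, if $\gamma(\Mat_2(R))=1$, then $R$ is Gorenstein.
\end{prop}

\begin{proof}
By Morita equivalence, $\gamma(\Mat_r(R))$ is the least positive integer which kills $\Ext^1_R(N,R)$
for all right lattices $N$ generated by $r$ elements. This gives the first assertion.

Suppose that $\gamma(\Mat_2(R))=1$. Fix a prime $\ell$ and put $S=R/\ell R$.
Let $f:\bar aS\to S$ be $S$-linear, and let $a,b\in R$ lift $\bar a$ and $f(\bar a)$. The submodule
$$J=\{(y,z)\in R^2\mid ay=\ell z\}$$
is saturated, and $(y,z)\mapsto by/\ell$ is an $R$-linear map $J\to R$.
By assumption it has the form $(y,z)\mapsto uy+vz$ with $u,v\in R$.
Evaluating at $(\ell,a)$ gives $b=\ell u+va$, so $f$ is left multiplication by $\bar v$.
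By Lemma~\ref{lem-ikeda}, the right module $S$ is injective.
For every right lattice $N$ we get $\Ext^1_R(N,S)=\Ext^1_S(N/\ell N,S)=0$.
Hence the finitely generated group $\Ext^1_R(N,R)$ is divisible by every prime $\ell$, and it vanishes.
\end{proof}

Now fix a faithful right lattice $X$. Let $N$ be a right lattice with a map $\pi:N\to X$ whose cokernel is finite.
We call $\lambda\in\Hom_R(X,N)$ \emph{admissible} if $\pi\lambda$ is multiplication by an integer.
Let $N^\circ$ be the sum of the images of the admissible maps.
It has finite index in $N$, because $\pi$ splits over $\Q$ and every $D$-module is generated by images of $\Q X$.

\begin{define}\label{def-kappa}
Choose a surjection $\pi:F_0\to X$ with $F_0$ free of finite rank, and extend it by zero to $F=F_0\oplus R$.
We let $\kappa$ be the exponent of the finite group $F/F^\circ$.
\end{define}

\begin{lemma}\label{lem-kappa}
\begin{enumerate}
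\item If $\pi:N\to X$ is surjective, then $\kappa N\subseteq N^\circ$.
In particular $\kappa$ does not depend on the choice of $F_0$.
\item A prime $\ell$ is coprime to $\kappa$ if and only if $X\otimes\Z_{(\ell)}$
is a projective generator over $R\otimes\Z_{(\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi\in N$. Lift $F_0\to X$ to a map $u:F_0\to N$, and choose $f\in F_0$ with $\pi u(f)=\pi(\chi)$.
Extend $u$ to $F$ by $u(0,1)=\chi-u(f)$. Then $u$ is compatible with the two maps to $X$,
so $u(F^\circ)\subseteq N^\circ$. As $\chi=u(f,1)$, we get $\kappa\chi\in N^\circ$.

(2) We localize everything at $\ell$. If $X$ is a projective generator, then $\pi:F\to X$ has a section
and $\ker\pi$ is generated by images of $X$, so $F^\circ=F$.
Conversely, suppose that $F^\circ=F$. Then $F$ is generated by images of $X$, so $X$ is a generator.
Moreover $\pi(F^\circ)=X$, so the scalars $\pi\lambda$ with $\lambda$ admissible are not all divisible by $\ell$.
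Hence $\pi$ has a section and $X$ is projective.
\end{proof}

\section{Preliminaries on abelian varieties}

From now on $R=\End_K(A)$ and $D=R\otimes\Q$, and $H$ and $X$ are as in the introduction.
These lattices are faithful.
Recall that an element of $\Hom_K(B,A)\otimes\Q$ is a homomorphism
as soon as it maps $H_1(B(\C),\Z)$ into $H$.

For $P\in A(K)$ let $G_P$ be the Zariski closure of $\Z P$.
The point $P$ is \emph{independent} if $G_P=A$ or, equivalently, if no non-zero element of $R$ kills $P$
(\cite[Section 2]{Perucca1}). Points $P_1,\dots,P_s$ are independent if $(P_1,\dots,P_s)$ is independent in $A^s$.

Let $B\subseteq A$ be an abelian subvariety over $K$. By Poincar\'e's theorem
we have $\Lie B=\eps\Lie A$ for an idempotent $\eps\in D$. The set
$$J_B=\{\phi\in R\mid\phi(A)\subseteq B\}=R\cap\eps D$$
is a saturated right ideal, and every saturated right ideal arises in this way.
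For an algebraic subgroup $G\subseteq A$ over $K$, we write $C(G)$ for the cokernel of
the restriction map $R\to\Hom_K(G,A)$.

\begin{lemma}\label{lem-ext}
There is an injection $C(B)\to\Ext^1_R(R/J_B,R)$.
It is bijective if $H$ is isomorphic to a saturated submodule of a free module $R^j$.
\end{lemma}

\begin{proof}
To $f\in\Hom_K(B,A)$ we attach the map $\phi\mapsto f\circ\phi$ in $\Hom_R(J_B,R)$.
This assignment is injective, because $J_B$ contains a surjection $A\to B$.
It is compatible with the maps from $R$, which gives the injection.

Suppose that $H\subseteq R^j$ is saturated.
An element of $\Hom_R(J_B,R)$ is left multiplication by some $y\in D$.
The elements of $H_1(B(\C),\Z)=H\cap\eps\Q H$ have their coordinates in $R\cap\eps D=J_B$.
So $y$ maps them into $R^j\cap\Q H=H$, and it defines a homomorphism $B\to A$.
\end{proof}

\begin{lemma}\label{lem-generator}
If $R$ is Gorenstein, then $X$ is a generator.
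If $R\otimes\Z_{(\ell)}$ is hereditary, then $\ell$ does not divide $\kappa$.
\end{lemma}

\begin{proof}
Put $g=\dim A$. The left module $R$ is saturated in $\End_\Z(H)\simeq H^{2g}$,
so the right module $R^*$ is a quotient of $X^{2g}$.
If $R$ is Gorenstein, the left module $R^*$ is a direct summand of a free module.
Dually, the right module $R$ is a direct summand of a power of $R^*$. So $X$ is a generator.
The same argument applies over $\Z_{(\ell)}$. In the hereditary case $X\otimes\Z_{(\ell)}$ is also projective,
and we conclude by Lemma~\ref{lem-kappa}.
\end{proof}

\begin{lemma}\label{lem-torsion}
Let $P=(\exp p_1,\dots,\exp p_r)\in A^r(K)$ and let $V=\Q H+\sum Dp_i$.
The torsion points of $G_P$ are the points $(\exp u(p_1),\dots,\exp u(p_r))$,
where $u:V\to\Q H$ is $D$-linear and acts on $H$ as multiplication by an integer.
\end{lemma}

\begin{proof}
Write $p=(p_1,\dots,p_r)$ and let $B$ be the identity component of $G_P$.
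Let $I\subseteq R^r=\Hom_K(A^r,A)$ be the set of maps which send $P$ to a torsion point.
Thus $a\in I$ if and only if $a(p)\in\Q H$, if and only if $a(B)=0$.
By Poincar\'e's theorem, $\Lie B$ is the common kernel of the elements of $I$.
Since $V/\Q H\simeq D^r/\Q I$, the torsion points of $B$ are the points $\exp u(p)$ with $u|_H=0$.

Choose a $D$-linear projection $u_0:V\to\Q H$. The vector $p-u_0(p)$ is killed by $I$, so it lies in $\Lie B$.
Hence $G_P(\C)$ is generated by $B(\C)$ and the torsion point $\exp u_0(p)$. The assertion follows.
\end{proof}

The next two propositions let us add points and remove torsion.
We use Northcott's theorem, by which $A$ has only finitely many torsion points of bounded degree over $K$.
We also use two results which hold for all $y\in\mathbb P^g(K)$ outside a thin set,
see \cite[Chapter 9 and Section 11.1]{Serre}.
By Hilbert's theorem, the fibre over $y$ of a geometrically integral finite cover of $\mathbb P^g$
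is integral, and it stays so over a given finite extension of $K$.
By N\'eron's theorem, specialization at $y$ is injective on the Mordell--Weil group
of a given abelian variety over $K(\mathbb P^g)$.

\begin{prop}\label{prop-points}
There is a finite extension $L/K$ such that $\End_L(A)=R$, $A(L)_\tor=A(K)_\tor$,
and $A(L)$ contains an independent point.
\end{prop}

\begin{proof}
Choose a finite morphism $f:A\to\mathbb P^g$ with $g=\dim A$, and let $d$ be its degree.
Let $K_1/K$ be a finite Galois extension over which all endomorphisms
and all torsion points of degree at most $d$ are defined.
Let $\mathcal A$ be the Weil restriction of $A_{K(A)}$ from $K(A)$ to $K(\mathbb P^g)$.
Its Mordell--Weil group is $A(K(A))$, which contains $R$.

Take $y\in\mathbb P^g(K)$ outside the branch locus and outside a suitable thin set.
Then $f^{-1}(y)$ is the spectrum of a field $L$ of degree $d$ such that $L\otimes_KK_1$ is a field.
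So $L\cap K_1=K$, and there are no new endomorphisms or torsion points over $L$.
If $S\in A(L)$ is the point given by the fibre, then $\phi\in R$ specializes to $\phi(S)\in\mathcal A_y(K)=A(L)$.
Specialization is injective, so $S$ is independent.
\end{proof}

The following twist is a special case of the construction in \cite{MRS}.

\begin{prop}\label{prop-twist}
Let $A_0$ be an abelian variety over $K$ with $\End_K(A_0)=\End_{\bar K}(A_0)=R$, and let $n\geq2$.
There is a $K$-form $A$ of $A_0^{n-1}$ such that $\End_K(A)=R$, acting diagonally,
and such that $A(K)_\tor\simeq A_0(K)[n]$ as $R$-modules.
\end{prop}

\begin{proof}
By the theorems of Northcott and Hilbert, there is an extension $E/K$ of degree $n$,
whose Galois closure has group $\mathfrak S_n$, such that $A_0(E)_\tor=A_0(K)_\tor$.
Let $A$ be the kernel of the trace map $\mathrm{Res}_{E/K}A_0\to A_0$.
Over $\bar K$ we have $A=A_0\otimes U$, where $U\subset\Z^n$ consists of the vectors with sum zero.
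The Galois group acts on $\End_{\bar K}(A)=R\otimes\End_\Z(U)$ through conjugation by $\mathfrak S_n$ on the second factor.
Since $U\otimes\Q$ is absolutely irreducible, the ring of invariants is $R$.
Finally, $A(K)$ consists of the points of $A_0(E)$ of trace zero, and the trace is multiplication by $n$ on $A_0(E)_\tor$.
\end{proof}

\section{The condition of the support problem}

Condition (SP) makes sense for points on two different abelian varieties.
We deduce everything from the following result.

\begin{theorem}[{Perucca \cite[Corollary 8 and Proposition 9]{Perucca2}}]\label{thm-perucca}
Let $B$ and $A$ be abelian varieties over a number field $K$.
If $P\in B(K)$ is independent and $P$, $Q\in A(K)$ satisfy (SP), then $Q=f(P)$ for some $f\in\Hom_K(B,A)$.
\end{theorem}

In \cite{Perucca2} the conclusion is that, for each prime $\ell$, some multiple $cQ$ with $\ell\nmid c$ is an image of $P$.
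A linear combination of these relations gives the form above. The case $B=0$ is trivial.

\begin{prop}\label{prop-closure}
Let $A'$ and $A$ be abelian varieties over $K$. Points $P\in A'(K)$ and $Q\in A(K)$ satisfy (SP)
if and only if $Q=f(P)$ for some $f\in\Hom_K(G_P,A)$.
\end{prop}

\begin{proof}
A homomorphism $f$ can be reduced modulo almost every prime, so the condition is sufficient.
Conversely, let $B$ be the identity component of $G_P$ and let $n$ be the number of components.
The point $nP$ is independent in $B$, and $nP$, $nQ$ satisfy (SP).
By Theorem~\ref{thm-perucca} we have $nQ=f_0(nP)$ with $f_0\in\Hom_K(B,A)$.

Choose $S\in B(\bar K)$ with $nS=nP$, and put $T=P-S$.
Then $T$ has order $n$ and $G_P=B\oplus\Z T$ over $\bar K$.
The point $T'=Q-f_0(S)$ is killed by $n$, so we can extend $f_0$ to $G_P$ by $f(T)=T'$. We get $f(P)=Q$.
The Galois conjugates of $f$ agree on the dense subgroup $\Z P$, so $f$ is defined over $K$.
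\end{proof}

A homomorphism on $G_P$ is determined by its value at $P$. This gives:

\begin{cor}\label{cor-coker}
The constant $c(A)$ is the least common multiple of the exponents of the groups $C(G_P)$ for $P\in A(K)$.
\end{cor}

Up to automorphisms of $A$ there are only finitely many groups $G_P$.
Indeed, this is true for their identity components $B$ by \cite{LOZ}, and each $(A/B)(K)_\tor$ is finite.

We now turn to modules. If $\calM$ is generated by $P_1,\dots,P_r$, then (SPM) for $Q$ and $\calM$
is the same as (SP) for $(P_1,\dots,P_r)$ and $Q$.
So $c(A^r)$ is the least $c$ such that (SPM) implies $cQ\in\calM$ for all $\calM$ generated by $r$ elements.
For large $r$ this covers all submodules of $A(K)$.

The group $\Lambda=\exp^{-1}\calM$ is a left lattice containing $H$.
The restriction map $\Lambda^*\to X$ has finite cokernel, so $(\Lambda^*)^\circ$ is defined. Its dual is the lattice
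$$\Lambda^+=\{v\in\Q\Lambda\mid\chi(v)\in\Z\text{ for all }\chi\in(\Lambda^*)^\circ\}\supseteq\Lambda.$$

\begin{theorem}\label{thm-criterion}
A point $Q=\exp(q)\in A(K)$ and the module $\calM$ satisfy (SPM) if and only if $q\in\Lambda^+$.
\end{theorem}

\begin{proof}
Let $P=(\exp p_1,\dots,\exp p_r)$ be a tuple of generators of $\calM$, so that $\Lambda=H+\sum Rp_i$.
By Proposition~\ref{prop-closure}, Condition (SPM) holds if and only if
the surjective projection $G_{(P,Q)}\to G_P$ is an isomorphism.
This means that its kernel contains no non-zero torsion point.
By Lemma~\ref{lem-torsion}, it amounts to the implication
\begin{equation}\label{eq-implication}
u(\Lambda)\subseteq H\quad\Longrightarrow\quad u(q)\in H
\end{equation}
for all $D$-linear maps $u:\Q\Lambda+Dq\to\Q H$ which act on $H$ by an integer.

Suppose that $q\notin\Q\Lambda$. Since $\Q H$ is faithful, there is a $u$ which vanishes on $\Lambda$ but not at $q$.
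A suitable rational multiple of it violates \eqref{eq-implication}.
Suppose that $q\in\Q\Lambda$. The maps $u$ with $u(\Lambda)\subseteq H$ are the transposes
of the admissible maps $\lambda:X\to\Lambda^*$, and $u(q)\in H$ says that $\lambda(\xi)(q)\in\Z$ for all $\xi\in X$.
So \eqref{eq-implication} is equivalent to $q\in\Lambda^+$.
\end{proof}

\section{Positive results for the constant}

\subsection{The bound in terms of the endomorphism ring}

\begin{proof}[Proof of Theorem~\ref{thm-ring}(1)]
Write $Q=f(P)$ as in Proposition~\ref{prop-closure}, and let $B$ be the identity component of $G_P$.
By Lemma~\ref{lem-ext} there is $\phi\in R$ which agrees with $\gamma(R)f$ on $B$.
Then $\gamma(R)f-\phi$ factors through the finite group $G_P/B$, so $\gamma(R)Q-\phi(P)$ lies in $A(K)_\tor$.
\end{proof}

This contains Larsen's positive answer. If the Tate modules are integrally semi-simple,
each $T_\ell B$ has a Galois-stable complement in $T_\ell A$.
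By Faltings' theorem the projection onto $T_\ell B$ lies in $R\otimes\Z_\ell$.
It generates $J_B\otimes\Z_\ell$, which is therefore a direct summand, and so $\gamma(R)=1$.

\subsection{The formula for the constant}

For a submodule $\calN\subseteq A(K)$, define $\fraka_x(\calN)$ in the same way as $\fraka_x$,
with $Y$ replaced by $(\exp^{-1}\calN)^*$.
Equation \eqref{eq-main} is unchanged if we replace $x$ by $x+\pi(y)$ and $\nu$ by $\xi\mapsto\nu(\xi)-y\mu(\xi)$.
So $\fraka_x(\calN)$ depends only on the class of $x$ in the cokernel of $\pi$.
If this class has order $n$, then $\fraka_x(\calN)$ contains $n\fraka_0$.
It has finite index in $R$, because $X$ is faithful.

\begin{lemma}\label{lem-construct}
Let $\calN\subseteq A(K)$ be a submodule and let $S\in A(K)$ be an independent point with $RS\cap\calN=0$.
Let $x\in X$ and put $\fraka=\fraka_x(\calN)$.
There are submodules $\calM\subseteq\calM'\subseteq A(K)$ such that every point of $\calM'$ satisfies (SPM) with $\calM$,
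and such that $\calM'/\calM$ is the character group of $R/\fraka$.
If $\calN=0$ and $x=0$, then $\calM'$ is torsion-free.
\end{lemma}

\begin{proof}
Put $\Lambda_1=\exp^{-1}\calN$ and write $S=\exp(s)$, so that $Ds\simeq D$ and $Ds\cap\Q\Lambda_1=0$.
Consider the left lattices $R^*\subseteq\fraka^*$.
Let $\hat x:H\to R^*$ be the transpose of $a\mapsto xa$, and extend it to a $D$-linear map $\Q\Lambda_1\to\Q R^*$.
Since $\Q R^*\simeq D$, there is an isomorphism $\iota:\Q R^*\to Ds$ which maps $\fraka^*+\hat x(\Lambda_1)$ into $Rs$.
The map
$$\theta:\Lambda_1\oplus\fraka^*\to\exp^{-1}A(K),\qquad\theta(w,z)=w+\iota(z-\hat x(w))$$
is injective, and $\theta(h,\hat x(h))=h$ for $h\in H$.
So the lattices $\Lambda=\theta(\Lambda_1\oplus R^*)$ and $\Lambda'=\theta(\Lambda_1\oplus\fraka^*)$ contain $H$.
Put $\calM=\exp\Lambda$ and $\calM'=\exp\Lambda'$. Then $\calM'/\calM\simeq\fraka^*/R^*$.

By means of $\theta$ we identify $\Lambda^*$ with $\Lambda_1^*\oplus R$.
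The restriction to $H$ becomes $(y,a)\mapsto\pi(y)+xa$.
A map $(\nu,\mu):X\to\Lambda^*$ is thus admissible exactly when it solves \eqref{eq-main} for some $k$.
Hence $(\Lambda^*)^\circ\subseteq\Lambda_1^*\oplus\fraka$, that is, $\Lambda'\subseteq\Lambda^+$.
Now apply Theorem~\ref{thm-criterion}. If $\calN=0$ and $x=0$, then $\calM'\simeq\fraka^*$.
\end{proof}

\begin{lemma}\label{lem-rank}
Let $g=\dim A$. There is a submodule $\calN\subseteq A(K)$, generated by at most $8g^3$ points,
such that $\fraka_x(\calN)=\fraka_x$ for all $x\in X$.
\end{lemma}

\begin{proof}
Put $W=\exp^{-1}A(K)$. Let $\Lambda$ be a lattice with $H\subseteq\Lambda\subseteq W$.
As $D$ is semisimple, $U=X\otimes_R\Q H$ and $X\otimes_R\Q\Lambda$ are subspaces of $X\otimes_R\Q W$.
Let $Z(\Lambda)$ be the image of $X\otimes_R\Lambda$ in this space. We have
$$\Hom_R(X,\Lambda^*)=\Hom_\Z(X\otimes_R\Lambda,\Z)=\Hom_\Z(Z(\Lambda),\Z).$$
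In particular, an endomorphism of the $R$-module $X$ is a linear form on $U$.
The group $U\cap Z(\Lambda)$ spans $U$ and is a direct summand of $Z(\Lambda)$.
So the endomorphism factors through $\Lambda^*\to X$ if and only if the form is integral on $U\cap Z(\Lambda)$.

The group $U\cap Z(W)$ is free of rank at most $4g^2$.
Write each element of a basis as $\sum_{i=1}^{2g}\xi_i\otimes w_i$, where the $\xi_i$ form a $\Z$-basis of $X$ and $w_i\in W$.
Let $\Lambda$ be generated by $H$ and all these vectors $w_i$. Then $U\cap Z(\Lambda)=U\cap Z(W)$.
Hence the same endomorphisms of $X$ factor through $\Lambda^*$ and through $W^*=Y$, and we can take $\calN=\exp\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Suppose that $Q=\exp(q)$ and $\calM$ satisfy (SPM), and put $\Lambda=\exp^{-1}\calM$.
By Theorem~\ref{thm-criterion} we have $q\in\Lambda^+$.

(1) Let $\chi\in\Lambda^*$ and put $x=\chi|_H$. If $(\mu,\nu,k)$ solves \eqref{eq-main}, then
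$$\lambda(\xi)=\chi\,\mu(\xi)+\nu(\xi)|_\Lambda$$
defines an admissible map $X\to\Lambda^*$, so $\lambda(\xi)(q)\in\Z$.
We also have $\nu(\xi)(q)\in\Z$, because $Q\in A(K)$.
Therefore $(\chi a)(q)\in\Z$ for all $a\in\fraka_x$, and in particular $\chi(d_xq)\in\Z$.
Since $\chi$ was arbitrary, $(\lcm_xd_x)\,q$ lies in $\Lambda$. Thus $c(A^r)$ divides $\lcm_xd_x$.

Now assume that $A(K)$ contains $8g^3+1$ independent points, and take $\calN$ as in Lemma~\ref{lem-rank}.
Comparing multiplicities of simple modules, we see that a complement of $\calN\otimes\Q$ in $A(K)\otimes\Q$ contains a copy of $D$.
So there is an independent point $S\in A(K)$ with $RS\cap\calN=0$.
The exponent of $R/\fraka_x$ is $d_x$.
By Lemma~\ref{lem-construct}, every $d_x$ divides $c(A^r)$ for large $r$.

(2) The argument above gives $\chi(d_0q)\in\Z$ for every $\chi\in\Lambda^*$ which vanishes on $H$.
This means that $d_0q\in\Lambda+\Q H$, so $d_0Q\in\calM+A(K)_\tor$.
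For the minimality, apply Lemma~\ref{lem-construct} with $\calN=0$ and $x=0$.
As $\calM'$ is torsion-free, an inclusion $d\calM'\subseteq\calM+A(K)_\tor$ gives $d\calM'\subseteq\calM$,
and hence $d_0\mid d$.
\end{proof}

\subsection{Torsion-free modules}

\begin{proof}[Proof of Theorem~\ref{thm-kappa}]
(1) If $\calM$ is torsion-free, then $H$ is saturated in $\Lambda=\exp^{-1}\calM$, so $\Lambda^*\to X$ is surjective.
Lemma~\ref{lem-kappa} gives $\kappa\Lambda^+\subseteq\Lambda$, and Theorem~\ref{thm-criterion} gives $\kappa Q\in\calM$.

Suppose that $R=\End_{\bar K}(A)$, and let $F\to X$ be as in Definition~\ref{def-kappa}.
By duality $H$ is a saturated submodule of $F^*$.
Proposition~\ref{prop-points}, applied to powers of $A$, gives arbitrarily many independent points in $A(\bar K)$.
So the $D$-module $\exp^{-1}A(\bar K)$ contains $\Q H\oplus D^j$ for every $j$.
We can therefore embed $\Q F^*$ in it by a $D$-linear map which is the identity on $H$.
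Let $\Lambda$ be the image of $F^*$. Then $\calM=\exp\Lambda$ is torsion-free,
and $\Lambda^+/\Lambda$ is the character group of $F/F^\circ$.
The points of $\exp\Lambda^+$ are defined over a finite extension $L$ of $K$.
They satisfy (SPM) with $\calM$, by Theorem~\ref{thm-criterion} over $L$.
So no integer smaller than $\kappa$ works over $L$.

(2) Reduction preserves the order of a torsion point for almost every prime, so $t(A)$ divides $c(A^r)$.
Let $Q$ and $\calM$ satisfy (SPM), and let $m$ be the exponent of $\calM_\tor$.
Then $m\calM$ is torsion-free, and $mQ$, $m\calM$ satisfy (SPM).
By (1) there is $M\in\calM$ such that $T=\kappa Q-M$ is killed by $m$.
Since $\calM$ contains a point of order $m$, we have $t(A)\,T\in\calM$. Hence $\kappa\,t(A)\,Q\in\calM$.

(3) The equivalence is Lemma~\ref{lem-kappa}, and the hereditary case is Lemma~\ref{lem-generator}.
For an elliptic curve, either $R=\Z$, or $X$ is a proper ideal of the quadratic order $R$ and so is invertible.
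The property that $X$ is a projective generator passes to powers, by Morita equivalence.
It also passes to products with no non-zero homomorphisms between the factors.
\end{proof}

\section{Optimal counterexamples}

\subsection{The bound is attained}

\begin{prop}\label{prop-lower}
Let $m\geq1$. Suppose that $A(K)$ contains an independent point and a submodule isomorphic to $(R/mR)^2$.
Then, for every abelian subvariety $B$ over $K$, the constant $c(A)$ is divisible by $m$ times the exponent of $C(B)$.
\end{prop}

\begin{proof}
Both $C(A)$ and $C(0)$ are trivial, so we may assume that $B\neq A$.
As $B$ is a quotient of $A$, there is a point $S\in B(K)$ which is independent in $B$.
Let $T_1,T_2$ be a basis of the submodule $(R/mR)^2$.

We claim that $T_1$ has order $m$ modulo $B$. Choose $\psi\in R$ which kills $B$ and is not divisible in $R$ by any prime number.
If $kT_1\in B$, then $k\psi T_1=0$. So $k\psi\in mR$, and $m\mid k$. This proves the claim.

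Let $f_0\in\Hom_K(B,A)$, and consider the points
$$P=S+T_1,\qquad Q=f_0(S)+T_2.$$
We have $G_P=B\oplus\Z T_1$. Extending $f_0$ by $T_1\mapsto T_2$ gives a homomorphism $f$ on $G_P$ with $f(P)=Q$.
So $P$ and $Q$ satisfy (SP), and for $c=c(A)$ there is $\phi\in R$ with $\phi(P)=cQ$.
Then $\phi=cf$ on $G_P$, that is,
$$\phi|_B=cf_0,\qquad\phi(T_1)=cT_2.$$
The second relation gives $\phi\in mR$ and $m\mid c$.
The first one then shows that $(c/m)f_0$ is the restriction of $\phi/m\in R$. Hence $c/m$ kills $C(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ring}(2)]
Take $A_0$ as in Theorem~\ref{thm-appendix} below, over a number field $K_0$
over which its endomorphisms and the points of $A_0[m]$ are defined.
Put $e_0=e(A_0)$ and $n=m(e_0+1)$. Since $\gcd(n,e_0)=m$, we have $A_0(K_0)[n]=A_0[m]$.
Apply Proposition~\ref{prop-twist} with this $n$, and then Proposition~\ref{prop-points}.
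We obtain $A'/K'$ with endomorphism ring $R$, with an independent point, and with $A'(K')_\tor\simeq A_0[m]$.
So $e(A')=m$, and $A'(K')$ contains $(R/mR)^2$.

The homology of $A'$ is a power of that of $A_0$, so it is saturated in a free module.
By Lemma~\ref{lem-ext}, the least common multiple of the exponents of the groups $C(B)$ is $\gamma(R)$.
Proposition~\ref{prop-lower} shows that $\gamma(R)\,m$ divides $c(A')$. Part (1) of the theorem gives equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gorenstein}]
We have $\End_K(A^r)=\Mat_r(R)$ and $e(A^r)=e(A)$.
So (1) implies (2), by Proposition~\ref{prop-gorenstein} and Theorem~\ref{thm-ring}(1). Clearly (2) implies (3).
If $R$ is not Gorenstein, then $\gamma(\Mat_2(R))>1$.
Theorem~\ref{thm-ring}(2) provides $A'$ with endomorphism ring $\Mat_2(R)$ such that $e(A')=1$ and $c(A')>1$.
The matrix units identify $A'$ with the square of an abelian variety whose endomorphism ring is $R$, so (3) fails.
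\end{proof}

The twist is only needed in order to control the torsion at all primes simultaneously.
Fix a prime $\ell$. By Bogomolov's theorem \cite[Corollaire 1]{Bogomolov}, for large $k$
some Galois element acts on $T_\ell A_0$ as multiplication by $1+\ell^k$.
The $\ell$-primary torsion of $A_0$ over $K_0(A_0[\ell^k])$ is then exactly $A_0[\ell^k]$.
By Propositions~\ref{prop-points} and~\ref{prop-lower}, over a further extension the integers $c(A_0)$ and $\gamma(R)\,e(A_0)$
have the same $\ell$-adic valuation.
So the factor $\gamma(R)$ is also optimal among varieties with all endomorphisms defined over the base field.

\subsection{Counterexamples in dimension two}\label{sec-surfaces}

An elliptic curve has $\gamma(R)=1$, so two is the smallest possible dimension of a counterexample to Question~\ref{question}.

Let $E_1$ be an elliptic curve over $K$ whose ring of $K$-endomorphisms is a quadratic order $\Z[\omega]$,
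and let $E_2$ be an elliptic curve over $K$ without complex multiplication.
Suppose given an isomorphism of Galois modules $E_1[N]\simeq E_2[N]$,
and let $A_0$ be the quotient of $E_1\times E_2$ by its graph.
Both curves embed in $A_0$, and they meet in their $N$-torsion.
Every endomorphism of $A_0$ is defined over $K$ and preserves both curves.
It acts on $E_1$ by some $a\in\Z[\omega]$ and on $E_2$ by some $b\in\Z$,
and on the intersection we find $a\equiv b\pmod N$.
Hence the map $d\omega:E_1\to A_0$ extends to $A_0$ only if $N\mid d$. So $N$ divides the exponent of $C(E_1)$.

\begin{prop}
For every $N\geq1$ there is an abelian surface $A$ over a number field such that $e(A)\mid2$ and $N\mid c(A)$.
\end{prop}

\begin{proof}
Construct $A_0$ over a field where $E_1[N]$ and $E_2[N]$ are rational.
Apply Proposition~\ref{prop-twist} with $n=2$, and then Proposition~\ref{prop-points}.
The resulting surface has $e(A)\mid2$ and an independent point.
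It has the same endomorphisms as $A_0$, so the twist $B$ of $E_1$ satisfies $C(B)\simeq C(E_1)$.
We conclude by Proposition~\ref{prop-lower} with $m=1$.
\end{proof}

Here is an explicit example with $N=2$. Let $\omega$ be a primitive cube root of unity, let $K=\Q(\omega)$, and take
$$E_1:y^2=x^3+5,\qquad E_2:y^2=x^3+15x-20.$$
The first curve also appears in \cite[Section 6.2]{DP}.
The second has $j$-invariant $960$, which is not one of the thirteen rational values with complex multiplication.
If $\alpha^3=-5$, then $\alpha+\alpha^2$ is a root of $x^3+15x-20$. This defines an isomorphism $E_1[2]\simeq E_2[2]$.
The Galois module $A_0[2]$ is an extension of $E_2[2]$ by $E_1[2]$, and $x^3+5$ is irreducible over $K$.
So $e(A_0)$ is odd.
The point $P=(-1,2)\in E_1(K)$ has infinite order, and $P$ and $Q=\omega P$ satisfy (SP).
If $cQ=\phi(P)$ with $\phi\in\End_K(A_0)$, then $\phi$ acts on $E_1$ as $c\omega$, so $c$ is even.

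\section{Appendix}

It remains to construct the variety used in the proof of Theorem~\ref{thm-ring}(2). We rely on two known results.
Every finite-dimensional division algebra over $\Q$ with a positive involution is the endomorphism algebra
of complex abelian varieties of arbitrarily large dimension
(Shimura \cite[Theorem 5]{Shimura}, see also \cite[Section 9.9]{BL}).
Every complex abelian variety has a specialization over $\bar\Q$ with the same dimension
and the same geometric endomorphism ring (Masser \cite{Masser}).

\begin{theorem}\label{thm-appendix}
Let $R$ be the endomorphism ring of an abelian variety over a number field.
There is an abelian variety $A_0$ over $\bar\Q$ with $\End_{\bar\Q}(A_0)\simeq R$,
such that $H_1(A_0(\C),\Z)$ has $R^2$ as a direct summand and is a saturated submodule of a free $R$-module of finite rank.
\end{theorem}

\begin{proof}
Write $D=R\otimes\Q=\prod\Mat_{n_i}(D_i)$. Each division algebra $D_i$ has a positive involution,
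since it is the endomorphism algebra of a simple factor.
Choose abelian varieties $A_i$ over $\bar\Q$ with endomorphism algebras $D_i$, of pairwise distinct dimensions,
such that $H_1(A_i(\C),\Q)$ has dimension at least $2n_i$ over $D_i$.
They are simple and pairwise non-isogenous, so $B=\prod A_i^{n_i}$ has endomorphism algebra $D$.
Moreover $H_1(B(\C),\Q)\simeq D^2\oplus V$ for some $D$-module $V$.

Embed $V$ in a free module $D^j$, and put
$$H_0=R^2\oplus(V\cap R^j).$$
This is a saturated submodule of $R^{2+j}$ and a full lattice in $H_1(B(\C),\Q)$.
The complex torus $H_1(B(\C),\R)/H_0$ is isogenous to $B$, so it is an abelian variety $A_0$ defined over $\bar\Q$.
Its endomorphism ring is $\{a\in D\mid aH_0\subseteq H_0\}$, which equals $R$ because of the summand $R^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

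\bibitem{Bogomolov} F.~A. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques},
C. R. Acad. Sci. Paris S\'er. A-B \textbf{290} (1980), A701--A703.

\bibitem{DP} J.~Demeyer and A.~Perucca, \emph{The constant of the support problem for abelian varieties},
arXiv:1008.3719.

\bibitem{Ikeda} M.~Ikeda, \emph{A characterization of quasi-Frobenius rings},
Osaka Math. J. \textbf{4} (1952), 203--209.

\bibitem{JKPRST} B.~W. Jordan, A.~G. Keeton, B.~Poonen, E.~M. Rains, N.~Shepherd-Barron and J.~T. Tate,
\emph{Abelian varieties isogenous to a power of an elliptic curve}, Compos. Math. \textbf{154} (2018), 934--959.

\bibitem{Jossen} P.~Jossen, \emph{Detecting linear dependence on an abelian variety via reduction maps},
Comment. Math. Helv. \textbf{88} (2013), 323--352.

\bibitem{KP} C.~Khare and D.~Prasad, \emph{Reduction of homomorphisms mod $p$ and algebraicity},
J. Number Theory \textbf{105} (2004), 322--332.

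\bibitem{Larsen} M.~Larsen, \emph{The support problem for abelian varieties},
J. Number Theory \textbf{101} (2003), 398--403.

\bibitem{LarsenW} M.~Larsen, \emph{Whitehead's lemmas and Galois cohomology of abelian varieties},
preprint; results quoted from \cite{DP} and \cite{Perucca2}.

\bibitem{LS} M.~Larsen and R.~Schoof, \emph{A refined counter-example to the support conjecture for abelian varieties},
J. Number Theory \textbf{116} (2006), 396--398.

\bibitem{LOZ} H.~W. Lenstra, F.~Oort and Yu.~G. Zarhin, \emph{Abelian subvarieties},
J. Algebra \textbf{180} (1996), 513--516.

\bibitem{Masser} D.~W. Masser, \emph{Specializations of endomorphism rings of abelian varieties},
Bull. Soc. Math. France \textbf{124} (1996), 457--476.

\bibitem{MRS} B.~Mazur, K.~Rubin and A.~Silverberg, \emph{Twisting commutative algebraic groups},
J. Algebra \textbf{314} (2007), 419--438.

\bibitem{Perucca1} A.~Perucca, \emph{Prescribing valuations of the order of a point in the reductions of abelian varieties and tori},
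J. Number Theory \textbf{129} (2009), 469--476.

\bibitem{Perucca2} A.~Perucca, \emph{Two variants of the support problem for products of abelian varieties and tori},
J. Number Theory \textbf{129} (2009), 1883--1892.

\bibitem{Reiner} I.~Reiner, \emph{Maximal orders}, Oxford University Press, 2003.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

\bibitem{Shimura} G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions},
Ann. of Math. (2) \textbf{78} (1963), 149--192.

\end{thebibliography}

\end{document}
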